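\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\mathit{St}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\title{Vector fields and automorphisms of\\ ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignatev and Penkov have expressed the automorphism group of an ind-variety $X$ of
generalized flags for $SL(\infty)$ through a Mackey group. We give a short proof of
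their theorem which treats all generalized flags at once. The vector fields on $X$
are identified with certain infinite matrices modulo scalars. The Lie bracket
singles out the nilpotent matrices of rank one, and the action of an automorphism
on these matrices yields the linear operator inducing it.
\end{abstract}

\section*{Introduction}

The classical way to find the automorphisms of a flag variety is to let them act
on its Lie algebra of vector fields, see \cite{Dem} and \cite[Section 3.3]{Akh}.
In this paper we apply that method to the ind-varieties of generalized flags
of \cite{DP}.

The automorphism groups of these ind-varieties were determined by Ignatev and
Penkov \cite[Theorem 1.1]{IP}. Several special cases had been settled in
\cite{Pen}, and automorphisms of the grassmannian of $k((z))$ were studied
in \cite{Pla}. The proof in \cite{IP} is the only general one known to us. It
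starts from the automorphism groups of finite-dimensional flag varieties and from
the theory of standard extensions \cite{PT}. It then deals with ind-grassmannians,
using inverse limits of tautological bundles, the results of \cite{Pen}, and the
structure of the group Japanese $GL(\infty)$. Finally, the operators attached to
the individual subspaces of the flag are glued together.

Our argument involves no reduction to ind-grassmannians, no results on embeddings
of flag varieties, and no structure theory of Mackey groups. Apart from the
construction of the ind-variety $X$, it uses one outside fact: the vector fields on
a flag variety of $\C^n$ form the Lie algebra $\gl(n)/\C$. The reason for the gain
is that a vector field on $X$, unlike an automorphism, can be projected to each
finite-dimensional flag variety in the standard exhaustion of $X$. These
projections are the finite submatrices of one infinite matrix. Once this is known
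(Section~\ref{s:fields}), the theorem follows by linear algebra
(Section~\ref{s:proof} and the Appendix).

The result of the Appendix is a variant of known descriptions of isomorphisms of
finitary and Mackey Lie algebras, see \cite[Proposition 1.1]{PS}, \cite{Zha},
\cite{Bez}. We prove it directly from two familiar ideas, extremal elements
\cite{CSUW} and linear spaces of rank-one operators \cite{MM}. Recovering a point
from the vector fields which vanish at it is an idea going back at least
to \cite{SP}. The isotropic case, which is the subject of a separate theorem
\cite[Theorem 7.1]{IP}, is not considered here.

\section{Background and statement of the main result}

We work over $\C$. Let $V$ be a vector space with a countably infinite basis
$E=\{e_i\}_{i\in I}$, and let $V_*$ be the span of the dual system
$E^*=\{e_i^*\}$. The letters $J,K,L$ denote nonempty finite subsets of $I$, and
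``for large $K$'' means for all $K$ containing some fixed finite set. Put
$V_J=\langle e_i\mid i\in J\rangle_\C$ and $G_J=GL(V_J)$. We let $G_J$ fix all
$e_i$ with $i\notin J$, and set $G=GL(E,V)=\bigcup_J G_J$.

A \emph{generalized flag} is a set of subspaces of $V$, totally ordered by
inclusion, with two properties: each member belongs to a pair $F'\subsetneq F''$ of
consecutive members, and the differences $F''\setminus F'$ cover $V\setminus\{0\}$.
Fix a generalized flag $W$ whose members are spanned by subsets of $E$. We list
only its nonzero proper members $W_\alpha$, and assume that there is at least one.
Write
\[
W_\alpha=\langle e_i\mid i\in I_\alpha\rangle_\C,\qquad
U_\alpha=\langle e_i\mid i\notin I_\alpha\rangle_\C .
\]
By its construction in \cite{DP}, the ind-variety $X=Fl(W,E,V)$ of generalized
flags $E$-commensurable with $W$ is the orbit $GW=\varinjlim X_J$. Here $X_J=G_JW$
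is identified with the variety of flags in $V_J$ of the same type as $W\cap V_J$.
A morphism of such ind-varieties is a map which sends each $X_J$ by a morphism into
some $X'_K$.

Next, consider the spaces of columns and of rows
\begin{align*}
T&=\{u=(u_i)_{i\in I}\mid \text{for each $\alpha$, $u_i=0$ for almost all }
i\notin I_\alpha\},\\
R&=\{\xi=(\xi_i)_{i\in I}\mid \text{for each $\alpha$, $\xi_i=0$ for almost all }
i\in I_\alpha\}.
\end{align*}
These are the spaces $V^W_E=\bigcap_\alpha\bigl(((W_\alpha)_*)^*\oplus
U_\alpha\bigr)$ and $V^W_{*E}=\bigcap_\alpha\bigl((W_\alpha)_*\oplus
U_\alpha^*\bigr)$ of \cite{IP}, written in coordinates. They contain $V$ and $V_*$
respectively, and the finite sum $\xi u=\sum\xi_iu_i$ is a nondegenerate pairing
between them. An operator $x$ on $T$ \emph{has an adjoint} if for each $\xi\in R$
the linear function $\xi x\colon u\mapsto\xi(xu)$ lies in $R$. The \emph{Mackey
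group} $G(T,R)$ consists of the invertible operators $g$ on $T$ with $Rg=R$. It
contains $G$.

For a chain $F$ of subspaces of $V$, let $\wh F=F^{\perp\perp}$ be the chain in $T$
obtained by taking annihilators first in $R$ and then in $T$. For $g\in G(T,R)$ put
\begin{equation}\label{e:action}
g\cdot F=g(\wh F)\cap V,
\end{equation}
and let $\St_W=\{g\in G(T,R)\mid g\cdot W=W\}$. As a chain is a set of subspaces,
an element of $\St_W$ may permute the $W_\alpha$. Finally, $W$ is
\emph{symmetric} if some bijection $E\to E^*$, extended linearly, carries $W$ to
the chain of its annihilators in $V_*$.

\begin{theorem}[{\cite[Theorem 1.1]{IP}}]\label{t:main}
The product $\Gamma=GL(E,V)\cdot\St_W$ is a subgroup of $G(T,R)$, and it acts on
$X$ by formula \eqref{e:action}. Let $P\Gamma$ be its quotient by the scalars.
\begin{itemize}
\item[\textup{a)}] For nonsymmetric $W$, we have $\Aut X\simeq P\Gamma$.
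\item[\textup{b)}] For symmetric $W$, we have $\Aut X\simeq P\Gamma\rtimes\Z_2$.
\end{itemize}
\end{theorem}

\section{Examples}

The following two examples are not used in the proof.

\subsection{The case of one finite-dimensional subspace}
Here $T=V$, $R=V^*$ and $G(T,R)=GL(V)$. The group $G$ is transitive on the
subspaces of a given finite dimension, so $\Gamma=GL(V)$ and $\Aut X\simeq PGL(V)$,
as in \cite{Pen}.

\subsection{The case of $I=\Z$ and $W_n=\langle e_i\mid i\le n\rangle_\C$}
This example shows that $\St_W$ must be allowed to permute the members of $W$. The
subgroup $B\subset\St_W$ fixing every $W_n$ consists of all upper triangular
matrices with nonzero diagonal entries. The shift $e_i\mapsto e_{i+1}$ lies in
$\St_W$ but not in $G\cdot B$; it is missing from the matrix descriptions in
\cite[2.3 and Theorem 6.1]{IP}.

Each $g\in\Gamma$ satisfies $g\wh W_n=\wh W_{n+d}$ for some $d$ and all $n\gg0$.
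This gives a surjection $P\Gamma\to\Z$, so $\Aut X$ has subgroups of arbitrarily
large finite index. On the other hand, its kernel $P(G\cdot B)$ is generated by
elements of $G$, diagonal matrices and unitriangular matrices. All of these have
roots of every order in $G$ or in $B$, so $P(G\cdot B)$ has no proper subgroup of
finite index. Thus $\Aut X$ is not isomorphic to $P(G\cdot B)\rtimes\Z_2$, even as
an abstract group.

\section{Further background}

\subsection{The order on $I$}
Write $i\preceq j$ if every $I_\alpha$ containing $j$ contains $i$. This is a total
preorder, and we call its equivalence classes \emph{blocks}. By the definition of a
generalized flag, the $I_\alpha$ are exactly the nonempty proper subsets of $I$ of
the form $\{i\mid i\preceq m\}$ or $\{i\mid i\prec m\}$. Hence a column $u$ lies in
$T$ if and only if, for each $m$, we have $u_i=0$ for almost all $i\succ m$. The
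same holds for $R$ with $i\prec m$. In particular, the support of a nonzero
$u\in T$ has a greatest element $\max u$, and the support of a nonzero $\xi\in R$
has a least element $\min\xi$. Both are unique up to equivalence.

Let $T_{\preceq m}$ and $T_{\prec m}$ consist of the columns in $T$ supported on
the indicated sets. The existence of $\max u$ gives
\begin{equation}\label{e:sum}
T_{\prec m}=\sum\nolimits_{l\prec m}T_{\preceq l}.
\end{equation}
The members of $\wh W$ are the spaces $T_{\preceq m}$, $T_{\prec m}$ other than $0$
and $T$. For $k\in G$ we have $\wh{kW}=k\wh W$ and $k\wh W\cap V=kW$.

\begin{lemma}\label{l:stab}
$\St_W=\{g\in G(T,R)\mid g\wh W=\wh W\}$.
\end{lemma}

\begin{proof}
Suppose that $g\wh W_\alpha\cap V=W_\beta$. The space $g\wh W_\alpha$ equals its
double annihilator, so it contains $\wh W_\beta$. Since $T=\wh W_\beta+V$, we get
$g\wh W_\alpha=\wh W_\beta+(g\wh W_\alpha\cap V)=\wh W_\beta$. This proves one
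inclusion, and the other is clear.
\end{proof}

The chain $W^\circ=\{U_\alpha\}$ is the generalized flag of the opposite preorder.
We mark the objects attached to it by $\circ$. Thus $T^\circ=R^t$ and
$R^\circ=T^t$, where $t$ denotes transposition. Passing to annihilators in
$V_*\simeq V$ gives the duality isomorphism
\[
\delta\colon X\to X^\circ,\qquad kW\mapsto (k^t)^{-1}W^\circ\quad(k\in G).
\]
The flag $W$ is symmetric precisely when some permutation of $I$ reverses the
preorder.

\subsection{Matrices}
An operator $x$ on $T$ which has an adjoint acts as multiplication by its matrix
$(e_i^*xe_j)$, because $e_i^*(xu)=(e_i^*x)u$. We identify such operators with their
matrices, and $T\otimes R$ with the span of the matrices $u\xi$ for $u\in T$,
$\xi\in R$.

An $I\times I$-matrix $x$ is \emph{finitary} if almost all its entries are zero.
It is \emph{triangular} if $x_{ij}=0$ whenever $i\succ j$, and \emph{almost
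triangular} if this holds with finitely many exceptions. Let $p_J$ be the
coordinate projection onto $V_J$, and put $x_J=p_Jxp_J\in\gl(V_J)$. Define
\[
\at=\{\text{almost triangular matrices with all columns in $T$ and all rows in
$R$}\}.
\]

\begin{lemma}\label{l:a}
We have $T\otimes R\subset\at$, and each $x\in\at$ is an operator on $T$ which has
an adjoint.
\end{lemma}

\begin{proof}
Let $u\in T$ and $\xi\in R$. If $u_i\xi_j\ne0$ and $i\succ j$, then
$i\succ\min\xi$ and $j\prec\max u$. This leaves finitely many pairs $(i,j)$, so
$u\xi\in\at$.

Now let $x\in\at$ and fix $\alpha$. Almost all products $x_{ij}u_j$ with
$i\notin I_\alpha$ are zero. For $j\in I_\alpha$ this holds because $x$ is almost
triangular. For $j\notin I_\alpha$ it holds because only finitely many columns of
$x$ are involved, and each lies in $T$. Hence $xu\in T$, and by symmetry
$\xi x\in R$. The sum $\sum\xi_ix_{ij}u_j$ is finite, since its terms with
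$i\in I_\alpha$ involve finitely many rows of $x$, each lying in $R$. Therefore
$\xi(xu)=(\xi x)u$.
\end{proof}

\subsection{Vector fields}
The tangent space at $F\in X$ is $\Tan_FX=\varinjlim\Tan_FX_J$. A \emph{vector
field} is a map $F\mapsto v(F)\in\Tan_FX$ whose restriction to each $X_J$ is a
regular section of $\Tan X_K|_{X_J}$ for some $K\supset J$, cf.\
\cite[Definition 7.2.1]{FK}.

The bracket of two vector fields $v,w$ at a point $F$ is given by the usual
formula. Choose $J$ with $F\in X_J$ and $v(F),w(F)\in\Tan_FX_J$, and then choose
$K$ as above for both fields. If $\psi$ is a regular function near $F$ on $X_K$,
then $v\psi$ and $w\psi$ are regular functions near $F$ on $X_J$, and we set
\[
[v,w](F)\,\psi=v(F)(w\psi)-w(F)(v\psi).
\]
This expression obeys the Leibniz rule, so $[v,w](F)\in\Tan_FX_K$. It is unchanged
when $J$ and $K$ are enlarged, and it depends only on the restrictions of $v$ and
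$w$ to $X_J$. By the chain rule, an isomorphism $f$ of ind-varieties induces a
bijection $f_*$ on vector fields which preserves brackets.

A finitary matrix $x$ defines the vector field
$v_x(F)=\frac{d}{ds}\big|_{s=0}\exp(-sx)F$, and $[v_x,v_y]=v_{[x,y]}$. Each $X_J$
is the quotient of $G_J$ by its subgroup of triangular matrices. So every tangent
vector at $F=kW$, $k\in G$, has the form $v_x(F)$, and $v_x(F)=0$ if and only if
$k^{-1}xk$ is triangular. We shall use the following classical fact.

\begin{theorem}[{\cite{Dem}, \cite[Section 3.3]{Akh}}]\label{t:fin}
If the flag variety $X_J$ is not a point, then every regular vector field on $X_J$
equals $v_x$ for some $x\in\gl(V_J)$, and $x$ is unique up to adding a multiple
of $p_J$.
\end{theorem}

\section{A matrix form of the Lie algebra of vector fields}\label{s:fields}

Let us say that an arbitrary matrix $z$ \emph{vanishes at} $F=kW$ if $k^{-1}zk$ is
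triangular. This does not depend on the choice of $k\in G$. It is a system of
linear equations, each involving finitely many entries of $z$. Since $G_J$ commutes
with $p_K$ for $K\supset J$, we have for $F\in X_J$:
\begin{equation}\label{e:trunc}
\begin{split}
z\text{ vanishes at }F
&\iff z_K\text{ vanishes at }F\text{ for all }K\supset J\\
&\iff z_K\text{ vanishes at }F\text{ for large }K.
\end{split}
\end{equation}

\begin{lemma}\label{l:crit}
The following conditions on a matrix $x$ are equivalent:
\begin{itemize}
\item[\textup{i)}] $x\in\at$;
\item[\textup{ii)}] for each $J$, the matrix $x-x_K$ vanishes on all of $X_J$ for
large $K$;
\item[\textup{iii)}] for each $F\in X$ there is a finitary $y$ such that $x-y$
vanishes at $F$.
\end{itemize}
\end{lemma}

\begin{proof}
i)$\Rightarrow$ii). Let $m$ be a least and $M$ a greatest element of $J$. Consider
the positions $(i,j)$ satisfying one of the four conditions
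\[
i\succ j;\qquad i,j\in J;\qquad j\in J\text{ and }i\succ m;\qquad
i\in J\text{ and }j\prec M.
\]
Only finitely many entries of $x$ in these positions are nonzero, so $x-x_K$ is
zero in all of them for large $K$. The matrices which are zero in these positions
are triangular and form a space stable under conjugation by $G_J$. Hence they
vanish on $X_J$.

ii)$\Rightarrow$iii) is obvious.

iii)$\Rightarrow$i). The matrix $k^{-1}xk$ is almost triangular for every $k\in G$,
in particular for $k=1$. Let $k$ interchange $e_j$ and $e_m$. For $i\ne j,m$, the
entries of $k^{-1}xk$ at $(i,m)$ and $(m,i)$ are $x_{ij}$ and $x_{ji}$. So
$x_{ij}=0$ for almost all $i\succ m$, and $x_{ji}=0$ for almost all $i\prec m$. As
$j$ and $m$ are arbitrary, $x\in\at$.
\end{proof}

By ii), each $x\in\at$ defines a vector field $v_x$, equal on $X_J$ to $v_{x_K}$
for large $K$. We have $v_x(F)=0$ if and only if $x$ vanishes at $F$. The formulas
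\begin{equation}\label{e:equiv}
k_*v_x=v_{kxk^{-1}}\quad(k\in G),\qquad \delta_*v_x=v_{-x^t}
\end{equation}
hold for finitary $x$, and therefore for all $x\in\at$.

\begin{proposition}\label{p:fields}
The space $\at$ is closed under commutators, and $x\mapsto v_x$ induces a
bracket-preserving isomorphism of $\at/\C1$ onto the space of vector fields on $X$.
\end{proposition}

\begin{proof}
\emph{Step 1. The kernel.} If $v_x=0$, then each $x_J$ vanishes on $X_J$ by
\eqref{e:trunc}. Theorem~\ref{t:fin} shows that $x$ is scalar. Conversely, scalar
matrices vanish everywhere.

\emph{Step 2. Surjectivity.} For $F\in X_J$, by \eqref{e:trunc} there is a
well-defined projection
\[
\pi_J\colon\Tan_FX\to\Tan_FX_J,\qquad v_y(F)\mapsto v_{y_J}(F)\quad
(y\text{ finitary}).
\]
For $K\supset J$ it gives a morphism of vector bundles
$\Tan X_K|_{X_J}\to\Tan X_J$. Indeed, these are quotients of the trivial bundles
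with fibres $\gl(V_K)$ and $\gl(V_J)$, and $\pi_J$ is induced by a constant map.

Let $v$ be a vector field on $X$. Fix indices $a\prec b$ and consider only sets $J$
containing both, so that $X_J$ is not a point. By Theorem~\ref{t:fin}, the regular
vector field $\pi_Jv$ on $X_J$ is given by a unique $x^J\in\gl(V_J)$ with zero
entry at $(a,a)$. For $K\supset J$ we have $\pi_J\pi_K=\pi_J$, whence
$(x^K)_J=x^J$. So there is a matrix $x$ with $x_J=x^J$ for all these $J$.

Given $F$, write $v(F)=v_y(F)$ with $y$ finitary. Then $(x-y)_K$ vanishes at $F$
for large $K$, so $x-y$ vanishes at $F$ by \eqref{e:trunc}. Lemma~\ref{l:crit}
gives $x\in\at$, and $v_x(F)=v_y(F)=v(F)$.

\emph{Step 3. The bracket.} Let $x,y\in\at$ and $F\in X$, and write
$[v_x,v_y](F)=v_z(F)$ with $z$ finitary. This vector depends only on the
restrictions of $v_x$ and $v_y$ to one $X_J$. Hence it equals
$[v_{x_K},v_{y_K}](F)$ for large $K$, that is, $[x_K,y_K]-z$ vanishes at $F$. Each
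entry of $[x,y]$ is a finite sum, and so agrees with the same entry of $[x_K,y_K]$
for large $K$. Therefore $[x,y]-z$ vanishes at $F$. Lemma~\ref{l:crit} gives
$[x,y]\in\at$, and $v_{[x,y]}=[v_x,v_y]$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\emph{Step 1. The action of $\Gamma$ on $X$.} Fix $g\in\St_W$ and $J$. The space
$N=g\,\gl(V_J)\,g^{-1}$ is a finite-dimensional associative subalgebra of
$T\otimes R$. Choose $K$ so large that $p=p_K$ satisfies
\begin{equation}\label{e:K}
y-pyp\ \text{ is triangular},\qquad ypz=yz\qquad\text{for all }y,z\in N.
\end{equation}
The first condition can be met by Lemma~\ref{l:a}. The second can be met because,
for given $\xi\in R$ and $u\in T$, we have $\xi p_Ku=\xi u$ for large $K$.

For $k\in G_J$ write $gkg^{-1}=1+y$ and $gk^{-1}g^{-1}=1+z$ with $y,z\in N$, and
put $\rho(k)=1+pyp$. By \eqref{e:K} the map $y\mapsto pyp$ is multiplicative on
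$N$, so $\rho\colon G_J\to G_K$ is a homomorphism of algebraic groups. Again by
\eqref{e:K}, the mutually inverse matrices
\begin{align*}
\rho(k)^{-1}(1+y)&=1+(1+pzp)(y-pyp)=1+(y-pyp)+p\,(zy-pzyp),\\
(1+z)\,\rho(k)&=1+(z-pzp)(1+pyp)=1+(z-pzp)+(zy-pzyp)\,p
\end{align*}
are triangular, so they fix $\wh W$. Using Lemma~\ref{l:stab}, we obtain
\begin{equation}\label{e:rho}
gk\wh W=gkg^{-1}\wh W=\rho(k)\wh W,\qquad\text{hence}\qquad g\cdot kW=\rho(k)W .
\end{equation}
Thus $g$ maps $X_J$ into $X_K$ by a morphism. The same applies to $g^{-1}$.

It follows that every element of $\Gamma$ permutes the chains $\wh F$, $F\in X$,
and induces an automorphism of $X$. Conversely, if $g\in G(T,R)$ permutes these
chains, then $g\wh W=k\wh W$ for some $k\in G$, so $g\in k\St_W$. Therefore
$\Gamma$ is a group, and \eqref{e:action} defines a homomorphism
$\Gamma\to\Aut X$.

\medskip
\emph{Step 2. The kernel of the action.} We claim that
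\begin{equation}\label{e:conj}
g_*v_x=v_{gxg^{-1}}\qquad\text{for $g\in\Gamma$ and finitary $x$.}
\end{equation}
For $g\in\St_W$ the two sides agree at $W$: differentiate \eqref{e:rho} at $k=1$
and use the first condition in \eqref{e:K}. For an arbitrary $g\in\Gamma$ and a
point $kW$, write $g=k'g_0k^{-1}$ with $k'\in G$ and $g_0\in\St_W$. By
\eqref{e:equiv} and the previous case, the two sides agree at $k'W=g\cdot kW$. This
proves \eqref{e:conj}.

If $g$ acts trivially, then $gxg^{-1}-x$ is a scalar matrix of finite rank, hence
zero. So $g$ commutes with all matrix units and is scalar. We may therefore regard
$P\Gamma$ as a subgroup of $\Aut X$.

\medskip
\emph{Step 3. Recovering a flag from vector fields.} For $F\in X$ and a nonzero
$\xi\in R$ put
\[
Z(F,\xi)=\{u\in T\mid v_{u\xi}(F)=0\}.
\]
The matrix $u\xi$ is triangular exactly when $u\in T_{\preceq\min\xi}$. Hence
$Z(kW,\xi)=kT_{\preceq\min(\xi k)}$ for $k\in G$. As $\xi$ varies, the spaces
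$Z(kW,\xi)$ thus run through the chain $\{kT_{\preceq m}\}_{m\in I}$. By
\eqref{e:sum}, the chain $\wh F$ is obtained from $\{Z(F,\xi)\}_\xi$ by the
following rule: for each member adjoin the sum of all smaller members, and then
discard $0$ and $T$.

\medskip
\emph{Step 4. The operator attached to an automorphism.} Let $f\in\Aut X$. Replacing
$f$ by $fk$ with $k\in G$, we may assume that $f(W)=W$. By
Proposition~\ref{p:fields}, $f_*$ is an automorphism of the Lie algebra $\at/\C1$.
We apply Proposition~\ref{p:lie} of the Appendix together with \eqref{e:equiv}.
For one of the two isomorphisms
\[
f'=f\colon X\to X,\qquad f'=\delta f\colon X\to X^\circ,
\]
whose target we denote by $X'$, there is a linear isomorphism $g\colon T\to T'$
with $Rg^{-1}=R'$ such that $f'_*v_{u\xi}=v_{(gu)(\xi g^{-1})}$ for all $u$, $\xi$.
Then $Z(f'(F),\xi g^{-1})=gZ(F,\xi)$, and Step 3 yields
\begin{equation}\label{e:lin}
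\wh{f'(F)}=g\wh F\qquad\text{for all }F\in X.
\end{equation}

If $f'=f$, this says that $g\in\St_W$ and that $f$ is the action of $g$. So
$f\in P\Gamma$.

If $f'=\delta f$, then $f'(W)=W^\circ$, and $g$ carries the chain
$\{T_{\preceq m}\}$ onto the corresponding chain of $W^\circ$. This defines an
order-reversing permutation of the blocks. By \eqref{e:sum}, $g$ also identifies
$T_{\preceq m}/T_{\prec m}$ with the corresponding quotient for $W^\circ$. The
dimension of $T_{\preceq m}/T_{\prec m}$ is the size of the block of $m$ if that
block is finite, and is infinite otherwise. As $I$ is countable, corresponding
blocks have the same cardinality, so $W$ is symmetric. This proves a).

\medskip
\emph{Step 5. The symmetric case.} Let $\sigma$ be a permutation of $I$ reversing
the preorder. It interchanges the initial segment $I_-=\{i\mid i\prec\sigma(i)\}$
and the final segment $I_+=\{i\mid i\succ\sigma(i)\}$, and the remaining indices
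form at most one block. Let $\tau$ be $\sigma$ on $I_-$, $\sigma^{-1}$ on $I_+$,
and the identity elsewhere. Then $\tau$ is an involution reversing the preorder.
Its permutation matrix $\tau=\tau^t=\tau^{-1}$ identifies $X^\circ$, $T^\circ$,
$R^\circ$ with $X$, $T$, $R$. The automorphism
\[
\iota=\tau\delta\colon X\to X,\qquad kW\mapsto\tau(k^t)^{-1}\tau\,W,
\]
satisfies $\iota^2=1$ and $\iota_*v_x=v_{-\tau x^t\tau}$.

For $j\ne l$, the map $x\mapsto-\tau x^t\tau$ sends the operators $e_ie_j^*$ and
$e_ie_l^*$, which have the same image, to operators with different images. No
conjugation does this, so $\iota\notin P\Gamma$ by \eqref{e:conj}. On the other
hand, in the second case of Step 4, formula \eqref{e:lin} shows that $\iota f$ is
the action of $\tau g\in\St_W$. Hence $\Aut X=P\Gamma\sqcup\iota P\Gamma$. A
subgroup of index two is normal, so $\Aut X=P\Gamma\rtimes\langle\iota\rangle$.
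This proves b). \hfill$\square$

\begin{remark}
Steps 3 and 4 and the Appendix apply equally to an isomorphism between two
different ind-varieties of generalized flags. They show that the two preordered
sets are then isomorphic or anti-isomorphic. This is the criterion of Fresse and
Penkov \cite{FP} in the non-isotropic case.
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{theorem}{0}
\section*{Appendix: on the automorphisms of the Lie algebra $\at/\C1$}

We use only that $T$ and $R$ are infinite-dimensional spaces in a nondegenerate
pairing, and that $\at$ is a Lie algebra of operators with adjoints which contains
$1$ and $T\otimes R$. Since $1$ has infinite rank, we may view $T\otimes R$ as a
subalgebra of $\at/\C1$.

\subsection{Extremal elements}
A nonzero $x\in\at/\C1$ is \emph{extremal} if $[x,[x,y]]\in\C x$ for all
$y\in\at/\C1$.

\begin{lemma}\label{l:ext}
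The extremal elements are the nonzero operators $u\xi$ with $\xi u=0$.
\end{lemma}

\begin{proof}
If $x=u\xi$ and $\xi u=0$, then
\begin{equation}\label{e:ext}
[x,[x,y]]=-2xyx=-2(\xi yu)\,x .
\end{equation}
Conversely, let $x\in\at$ represent an extremal element. For all $u$ and $\xi$,
\begin{equation}\label{e:ad2}
[x,[x,u\xi]]=(x^2u)\xi-2(xu)(\xi x)+u(\xi x^2).
\end{equation}
As $x$ is not scalar, we can choose nonzero $u$ and $\xi$ which are not
eigenvectors of $x$. Then \eqref{e:ad2} has nonzero image in
$(T/\C u)\otimes(R/\C\xi)$, so modulo scalars it is a nonzero multiple of $x$. We
may therefore assume that $x\in T\otimes R$. Now \eqref{e:ad2} lies in $\C x$ for
all $u$ and $\xi$. Taking $u\notin xT$ and projecting to $(T/xT)\otimes R$, we get
$\xi x^2=0$ for all $\xi$. Thus $x^2=0$, and $(xu)(\xi x)\in\C x$ for all $u$ and
$\xi$. So $x$ has rank one and square zero.
\end{proof}

\subsection{Automorphisms}

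\begin{proposition}\label{p:lie}
Let $\theta$ be an automorphism of $\at/\C1$. For one of the two choices
\[
\theta'=\theta,\quad(T',R')=(T,R)\qquad\text{or}\qquad
\theta'(x)=-\theta(x)^t,\quad(T',R')=(T^\circ,R^\circ),
\]
there is a linear isomorphism $g\colon T\to T'$ such that $Rg^{-1}=R'$ and
$\theta'(x)=gxg^{-1}$ for all $x\in T\otimes R$.
\end{proposition}

\begin{proof}
Fix $e\in T$ and $\varepsilon\in R$ with $\varepsilon e=1$. Then
$T=\C e\oplus T_0$ and $R=\C\varepsilon\oplus R_0$, where $T_0=\varepsilon^\perp$
and $R_0=e^\perp$. The nonzero elements of $eR_0$ and $T_0\varepsilon$ are
extremal. For $u\in T_0$ and $\xi\in R_0$ we have
$[u\varepsilon,e\xi]=u\xi-(\xi u)e\varepsilon$, so these two spaces generate the
Lie algebra $\st$ of traceless operators in $T\otimes R$. By Lemma~\ref{l:ext},
$\st$ is thus the subalgebra generated by all extremal elements, and
$\theta(\st)=\st$.

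The spaces $\theta(eR_0)$ and $\theta(T_0\varepsilon)$ consist of operators of rank
at most one. Any such linear space lies in some $e'R$ or in some $T\varepsilon'$.
Indeed, if it contains nonzero $u_1\xi_1$ and $u_2\xi_2$ with $u_1,u_2$
independent, then $\xi_1$ and $\xi_2$ are proportional, because the sum has rank
one. For any further nonzero element $u_3\xi_3$, the vector $u_3$ is independent of
$u_1$ or of $u_2$, so $\xi_3$ is also proportional to $\xi_1$.

Our two spaces generate $\st$. Hence they cannot both lie in a subalgebra
$e'R+e''R$, nor both in a subalgebra $T\varepsilon'+T\varepsilon''$. So there is
one of each kind. Transposition interchanges the two kinds, and therefore for one
of the two choices of $\theta'$ we have
\[
\theta'(e\xi)=e'\,h(\xi),\qquad\theta'(u\varepsilon)=g(u)\,\varepsilon'
\qquad(u\in T_0,\ \xi\in R_0),
\]
where $e'\in T'$, $\varepsilon'\in R'$, and the maps $g\colon T_0\to T'$,
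$h\colon R_0\to R'$ are linear. By Lemma~\ref{l:ext},
$h(\xi)e'=0=\varepsilon'g(u)$. Comparing \eqref{e:ext} for $x=e\xi$,
$y=u\varepsilon$ with \eqref{e:ext} for their images, we find
\[
\xi u=\bigl(h(\xi)g(u)\bigr)(\varepsilon'e').
\]
Thus $\varepsilon'e'\ne0$, and after rescaling $e'$ and $h$ we have
$\varepsilon'e'=1$.

Extend $g$ and $h$ linearly by $g(e)=e'$ and $h(\varepsilon)=\varepsilon'$. Then
$h(\xi)g(u)=\xi u$ for all $u\in T$ and $\xi\in R$. Consequently $g$ and $h$ are
injective, and $u\xi\mapsto g(u)h(\xi)$ is a homomorphism of algebras. It agrees
with $\theta'$ on $eR_0$ and $T_0\varepsilon$, hence on $\st$. Since $\theta'(\st)$
is the whole traceless part $\st'$ of $T'\otimes R'$, both $g$ and $h$ are
surjective. It follows that $h(\xi)=\xi g^{-1}$, and that $\theta'(x)=gxg^{-1}$
for $x\in\st$.

Finally, let $x\in T\otimes R$, and let the operator $z$ represent
$\theta'(x)-gxg^{-1}$. As $[x,\st]\subset\st$, the commutator of $z$ with any
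$u\xi\in\st'$ is a scalar of finite rank, hence zero. So $(zu)\xi=u(\xi z)$
whenever $\xi u=0$. Every nonzero $u\in T'$ is then an eigenvector of $z$, and $z$
is scalar.
\end{proof}

\end{document}
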